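\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof for the Graph of Critical Pairs of a Crown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barrera-Cruz, Garcia, Harris, Kubik, Smith, Talbott, Taylor and Trotter
proved that the graph $G_n^k$ of critical pairs of the crown $S_n^k$ has
independence number $(k+1)(k+2)/2$, and hence that its chromatic number
equals the dimension of the crown. Their proof goes through a long
structural study of independent sets. We give a direct count: regard the
critical pairs as arcs of a circle, sort them by size, discard the sizes
that do not occur, and pair the remaining sizes in reverse order. We also
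obtain short proofs of their sharp bounds for the second largest maximal
independent sets, reversible and non-reversible.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, $n\ge3$ and $k\ge0$ are integers. The
\textit{crown} $S_n^k$, introduced by Trotter~\cite{Crown}, has minimal
elements $A=\{a_1,\dots,a_{n+k}\}$ and maximal elements
$B=\{b_1,\dots,b_{n+k}\}$, with subscripts read modulo $n+k$. The element
$a_i$ is incomparable with $b_i,b_{i+1},\dots,b_{i+k}$ and lies below the
other $n-1$ elements of $B$. The vertices of the \textit{graph of critical
pairs} $G_n^k$ are the incomparable pairs $(a,b)\in A\times B$. Two
vertices $(a,b)$ and $(a',b')$ are adjacent when $a<b'$ and $a'<b$.

Our main purpose is to give a short proof of the next two theorems, due to
Barrera-Cruz et al.~\cite{Source}. The first had been conjectured by Garcia,
Harris, Kubik and Talbott~\cite{GHKT}, and it is deduced from the second.

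\begin{theorem}\label{thm:chi}
$\chi(G_n^k)=\dim(S_n^k)$.
\end{theorem}

\begin{theorem}\label{thm:alpha}
The independence number of $G_n^k$ is $(k+1)(k+2)/2$.
\end{theorem}

In~\cite{Source}, Theorem~\ref{thm:alpha} is reached only after three
finer theorems have been established. They distinguish the independent sets
that can be reversed by a linear extension from those that cannot. The
definitions are recalled in Section~\ref{sec:background}.

\begin{theorem}\label{thm:rev}
Let $R$ be a maximal reversible set in $G_n^k$. Then $R$ is a maximal
independent set. If $R$ is not canonical, then $n\le k$ and
\[|R|\le\frac{(k+1)(k+2)}{2}-\frac{n(n-1)}{2}+1.\]
\end{theorem}

\begin{theorem}\label{thm:large-n}
If $k<n$ and $S$ is an independent, non-reversible set in $G_n^k$, then
$n\le2k$ and
\[|S|\le2+\frac{(2k+2-n)(2k+1-n)}{2}.\]
\end{theorem}

\begin{theorem}\label{thm:small-n}
Every independent, non-reversible set $S$ in $G_n^k$ satisfies
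\[|S|\le\frac{(k+1)(k+2)}{2}+2-n.\]
\end{theorem}

The original proof of Theorem~\ref{thm:large-n} classifies all maximal
independent, non-reversible sets in its range. The original proof of
Theorem~\ref{thm:small-n}, for $n\le k$, uses Theorem~\ref{thm:rev} and
four contraction and expansion operations to move a hypothetical
counterexample into a standard position.

Our proof of Theorem~\ref{thm:alpha} uses none of this. It consists of a
formula for adjacency (Lemma~\ref{lem:distance}), a count of red and blue
points on a circle (Lemma~\ref{lem:two}), and one summation. The upper bound
makes no reference to reversibility or to the relative size of $n$ and $k$.
So that nothing in the five statements is lost, we go on to prove
Theorems~\ref{thm:rev}--\ref{thm:small-n} as well, independently of one
another and without the classification or the four operations.

Section~\ref{sec:background} sets up notation and discusses earlier work.
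Theorems~\ref{thm:chi} and~\ref{thm:alpha} are proved in
Section~\ref{sec:independent}, and a reader interested only in them may stop
there. Sections~\ref{sec:reversible}, \ref{sec:large-n}
and~\ref{sec:small-n} treat the three finer theorems in turn, each with an
example attaining the bound. Section~\ref{sec:close} contains some final
comments.

\section{Notation, Terminology, and Background Material}\label{sec:background}

A set $S$ of vertices of $G_n^k$ is \textit{reversible} if some linear
extension of $S_n^k$ puts $a$ above $b$ for every $(a,b)\in S$. Write
$(a,b)\to(a',b')$ when $a'<b$. This relation has no loops, and $u$ and $v$
are adjacent exactly when $u\to v\to u$. We use two standard facts of
dimension theory, stated here for crowns (see~\cite{Book}; the second is due
to Trotter and Moore~\cite{TM}).
\begin{enumerate}
\item $\dim(S_n^k)$ is the least number of reversible sets that cover the
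vertices of $G_n^k$.
\item A set is reversible if and only if it contains no directed cycle of
$\to$. Such cycles are called \textit{alternating cycles}.
\end{enumerate}
In particular, reversible sets are independent and
$\chi(G_n^k)\le\dim(S_n^k)$. Trotter~\cite{Crown,Book} showed that
$\dim(S_n^k)=\lceil2(n+k)/(k+2)\rceil$. We will recover this formula along
the way.

Our counting belongs to Katona's circle method~\cite{Katona72}. Its closest
antecedent is the following result (see Frankl~\cite[Theorem~3.4]{Frankl}):
on a cycle with at least $s+t$ points, two non-empty cross-intersecting
families of arcs, of sizes $s$ and $t$ respectively, have at most $s+t$
members in total. Lemma~\ref{lem:two} is a variant, which we prove directly.
Pairing layers of complementary sizes is also a classical
device~\cite{Katona64}. What makes it work here is the change of pairing when
some layers are empty. The picture of critical pairs as arcs comes
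from~\cite{Source,Book}, and further debts to~\cite{Source} are noted where
they occur.

\medskip
\noindent\textbf{Convention.}\quad We write $N=n+k$, $m=k+2$ and $d=n-2$.
Thus $N=m+d$ and $(k+1)(k+2)/2=\binom m2$.

\subsection{Canonical Reversible Sets}

For an ordering $\sigma=(x_1,\dots,x_N)$ of $A$, let $T(\sigma)$ be the set
of pairs $(x_i,b)$ such that $b\in B$ is incomparable with all of
$x_1,\dots,x_i$. An arrow $(x_i,b)\to(x_j,b')$ within $T(\sigma)$ forces
$j>i$, so $T(\sigma)$ is reversible. A subset of $A$ is \textit{contiguous}
if its elements are cyclically consecutive. A set is \textit{canonical} if it
equals $T(\sigma)$ for an ordering in which $\{x_1,\dots,x_i\}$ is contiguous
for every $i\le k+1$.

\subsection{Arcs and Their Centers}

We work on the circle $\mathbb{R}/N\mathbb{Z}$, where distance is measured
the shorter way around. A real interval $[x,y]$ with integer ends and
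$0\le y-x\le k$ \textit{represents} the vertex $(a_x,b_y)$. We identify the
vertex with the image of this interval, a closed arc of the circle. Its
\textit{length} is $y-x$, its \textit{size} is $y-x+1$, and its
\textit{center} is $(x+y)/2$ modulo $N$. For sizes $s$ and $t$, put
\[
D(s,t)=\frac{m+|s+t-m|}{2}-1
      =\max\Big\{\frac{s+t}{2},\,m-\frac{s+t}{2}\Big\}-1.
\]
The difference between the midpoints of intervals of sizes $s$ and $t$ is
congruent to $D(s,t)$ modulo~$1$, since both are congruent to $(s+t)/2$.

\begin{lemma}\label{lem:distance}
Two vertices of sizes $s$ and $t$ are non-adjacent if and only if their
centers are at distance at most $D(s,t)$.
\end{lemma}

\begin{proof}
Represent them by $[x,y]$ and $[x',y']$ so that the second midpoint exceeds
the first by $\delta\in[0,N)$. They are adjacent exactly when both of the
integers
\[
x'-y-1=\delta-\frac{s+t}{2}
\qquad\text{and}\qquad
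x+N-y'-1=N-\delta-\frac{s+t}{2}
\]
belong to $\{0,\dots,d\}$ modulo $N$. Both lie strictly between $d-N$ and
$N$, so no reduction modulo $N$ is needed. The four resulting inequalities
say that $\delta$ and $N-\delta$ are each at least $(s+t)/2$ and at least
$m-(s+t)/2$. That is, $\min\{\delta,N-\delta\}\ge D(s,t)+1$.
\end{proof}

\section{Independent Sets}\label{sec:independent}

The vertices of a given size in an independent set $S$ form a
\textit{layer} of $S$. There are $k+1$ layers, some of which may be empty.

\begin{lemma}\label{lem:two}
Let $F$ and $F'$ be layers of an independent set, possibly equal, whose arcs
have sizes $s$ and $t$. Suppose that $|s+t-m|\le z\le d$. Color the centers of
the arcs in $F$ red, and the antipodes of the centers of the arcs in $F'$
blue. Then no point has both colors, and if the color changes $2\kappa$ times
around the circle, then
\[|F|+|F'|\le N-\kappa(d-z).\]
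\end{lemma}

\begin{proof}
Distinct points of the same color are at least $1$ apart. By
Lemma~\ref{lem:distance}, a red point and a blue point are at least
$N/2-D(s,t)\ge1+(d-z)/2$ apart. Adding up the gaps between consecutive colored
points gives $N\ge|F|+|F'|+\kappa(d-z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
The $\binom m2$ vertices contained in $[0,k]$ are independent: if $[x,y]$ and
$[x',y']$ are two of them and $x\le x'$, then $a_x$ is incomparable with
$b_{y'}$.

Now let $S$ be any independent set. Let $z$ be the number of empty layers or
$d$, whichever is smaller, and discard $z$ empty layers. Call the remaining
layers $F_1,\dots,F_p$, where $p=m-1-z$, and let their arcs have sizes
$s_1<\dots<s_p$. Pair the index $i$ with $i'=p+1-i$. Since
$i\le s_i\le i+z$ and $i+i'=m-z$, we have $|s_i+s_{i'}-m|\le z$. Hence, with
$2\kappa_i$ the number of color changes in Lemma~\ref{lem:two},
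\begin{equation}\label{eq:pair}
|F_i|+|F_{i'}|\le N-\kappa_i(d-z)\le m+z.
\end{equation}
The last inequality holds because either $z=d$, or all remaining layers are
non-empty and $\kappa_i\ge1$. Summing over $i$ gives
\begin{equation}\label{eq:sum}
|S|\le\frac{p(m+z)}{2}=\binom m2-\binom{z+1}{2},
\end{equation}
which is at most $\binom m2$.
\end{proof}

Since $G_n^k$ has $N(k+1)$ vertices, it follows that $\chi(G_n^k)\ge2N/m$.
Together with Trotter's formula, this already proves Theorem~\ref{thm:chi}.
The next lemma removes the need to quote that formula, and it is used again
in Section~\ref{sec:small-n}. Call a set of vertices \textit{flat} if one can
choose a representing interval for each member so that any two chosen
intervals, of sizes $s$ and $t$, have midpoints less than $D(s,t)+1$ apart on
the real line.

\begin{lemma}\label{lem:flat}
Every flat set is reversible.
\end{lemma}

\begin{proof}
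For the chosen intervals, write $[x,y]\Rightarrow[x',y']$ when
$y\notin[x',x'+k]$ on the real line. This relation contains $\to$ and has no
loops. We show that it has no cycle.

Suppose that $[x,y]$ and $[x',y']$ form a $2$-cycle, with $x\le x'$. Then
$x'-y\ge1$ and $y'-x\ge k+1$. These inequalities say that the midpoints differ
by at least $(s+t)/2$ and by at least $m-(s+t)/2$, contrary to flatness.

A shortest cycle therefore has at least three members, and it has no chords.
Take three members, with left ends $x_1\le x_2\le x_3$. The right end of the
predecessor of the second lies in $[x_1,x_1+k]$ and in $[x_3,x_3+k]$, but not
in $[x_2,x_2+k]$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Cover $[0,N)$ by $\lceil2N/m\rceil$ half-open intervals of length $m/2$. As
$D(s,t)+1\ge m/2$, the vertices centered in any one of them form a flat set.
Therefore
\[
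\lceil2N/m\rceil\le\chi(G_n^k)\le\dim(S_n^k)\le\lceil2N/m\rceil.\qedhere
\]
\end{proof}

\section{Reversible Sets}\label{sec:reversible}

In this section we prove Theorem~\ref{thm:rev}. As
in~\cite[Lemma~3.2]{Source}, we examine the first place where an ordering
fails to be contiguous. Let $R$ be a maximal reversible set, reversed by the
linear extension $L$.

Let $u\notin R$. A shortest alternating cycle in $R\cup\{u\}$ passes through
$u$. If it has more than two members, it contains an arrow $(a,b)\to(a',b')$
within $R$. Then $b'<a'<b<a$ in $L$, so $(a,b')\in R$ by maximality. Replacing
the two pairs by $(a,b')$ shortens the cycle, a contradiction. Hence $u$ has a
neighbor in $R$, and $R$ is a maximal independent set.

Listing $A$ in decreasing order of $L$ gives an ordering $\sigma$ with
$R\subseteq T(\sigma)$, so $R=T(\sigma)$. For any ordering, put
$A_j=\{x_1,\dots,x_j\}$, and call $\{b:(x_j,b)\in T(\sigma)\}$ the
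\textit{row} of $x_j$. The sets $\{a:a<b\}$ for $b\in B$ are the $N$
contiguous sets of size $d+1$, which we call \textit{windows}. The row of
$x_j$ corresponds to the windows disjoint from $A_j$. A \textit{gap} of $A_j$
is a maximal contiguous subset of $A-A_j$, and a gap of size $g$ holds
$\max\{g-d,0\}$ windows. So the row of $x_j$ has at most $\max\{m-j,0\}$
elements, with equality if $A_j$ is contiguous. These bounds add up to
$\binom m2$.

Suppose that $R$ is not canonical. Choose $\sigma$ with $R=T(\sigma)$ so that
the first index $i$ for which $A_i$ is not contiguous is as large as possible.
Then $i\ge2$, and $A_i$ has two gaps. Suppose that one of them holds no window,
and let $x$ be its element next to $A_{i-1}$. Move $x$ to just before $x_i$ in
$\sigma$. The row of $x$ cannot shrink, and the other rows are unchanged
because every window disjoint from $A_i$ avoids $x$. By maximality the new
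ordering also gives $R$. Its first $i$ initial segments are contiguous, a
contradiction.

So both gaps have at least $d+1$ elements. Thus $N-i\ge2d+2$, which gives
$n\le i+d\le k$. The row of $x_i$ has $N-i-2d=m-i-d$ elements. All later rows
are strictly smaller, since $x_{i+1}$ lies in a window disjoint from $A_i$.
The rows of $x_i,x_{i+1},\dots,x_{i+d}$ therefore fall short of their bounds by
at least
\[d+\big(d+(d-1)+\dots+1\big)=\binom n2-1\]
in total. This proves Theorem~\ref{thm:rev}.

\begin{example}[{cf.~\cite[Example~3.3]{Source}}]
Let $n\le k$ and $\sigma=(a_1,a_{n+1},a_2,\dots,a_n,a_{n+2},\dots,a_N)$.
The row estimates above are all exact, with $i=2$. The row of $a_1$ has $k+1$
elements, so a canonical ordering whose set contains $T(\sigma)$ must begin
with $a_1$ and continue with $a_2$ or $a_N$. No row after its first could
contain both $b_1$ and $b_{k+1}$, as the row of $a_{n+1}$ in $T(\sigma)$ does.
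So $T(\sigma)$ lies in no canonical set, and it is a maximal reversible set
attaining the bound.
\end{example}

\section{Independent, Non-Reversible Sets: $k<n$}\label{sec:large-n}

Here we prove Theorem~\ref{thm:large-n} by coloring whole arcs in place of
their centers. We may assume that the non-reversible set $S$ is a maximal
independent set.

We first find an alternating cycle with three members, by the argument
of~\cite[Lemma~4.5]{Source}. Take a shortest alternating cycle in $S$. It has
no chords and at least three members, so if $(a,b)\to(a',b')$ is one of its
arrows, then $(a,b')$ is a vertex. This vertex is not in $S$, since it would
shorten the cycle. It therefore has a neighbor $v\in S$, and
$(a,b)\to(a',b')\to v\to(a,b)$.

Write this cycle as $u_1\to u_2\to u_3\to u_1$, with
$u_\alpha=[x_\alpha,y_\alpha]$. No reverse arrow is present, so the left ends
are distinct modulo $N$. The automorphism $\phi$ of the crown given by
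$a_i\mapsto a_{-i}$ and $b_j\mapsto b_{k-j}$ reverses their cyclic order. We
may thus assume that $x_1<x_2<x_3<x_1+N$. Put $x_{\alpha+3}=x_\alpha+N$ and
$y_{\alpha+3}=y_\alpha+N$ for all integers $\alpha$. Since
$u_\alpha\to u_{\alpha+1}$ and $u_\alpha\not\to u_{\alpha+2}$, we have
\begin{equation}\label{eq:cycle}
y_\alpha<x_{\alpha+1}<y_\alpha+n\le x_{\alpha+2}.
\end{equation}
An arc meeting all of $u_1,u_2,u_3$ contains some $[y_\alpha,x_{\alpha+2}]$,
so it has length at least $n>k$. Let $U$ be the union of the closed arcs
in~$S$.

\begin{claim}\label{clm:diameter}
Any two points of $U$ are at distance at most $k$.
\end{claim}

\begin{proof}
Let $Z_\alpha$ be the non-empty open arc $(x_\alpha+k,\,y_\alpha+n)$.
By~\eqref{eq:cycle}, $y_{\alpha+1}\le x_\alpha+k$ and
$y_\alpha+n\le x_{\alpha+2}$. So $u_1,Z_3,u_2,Z_1,u_3,Z_2$ are disjoint and
occur in this cyclic order.

A member of $S$ that meets $Z_\alpha$ must meet $u_\alpha$. Otherwise it has
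the form $[x,y]$ with $y_\alpha<x<y_\alpha+n$ and $x_\alpha+k<y<x_\alpha+N$,
and it is adjacent to $u_\alpha$. A member meeting $Z_1$ would therefore reach
$u_1$, passing through $u_2$ and $Z_3$ or through $u_3$ and $Z_2$. Either way
it would meet all of $u_1,u_2,u_3$, which is impossible. The same applies to
$Z_2$ and $Z_3$.

Hence two intersecting members of $S$ lie together in one of the arcs
$[y_\alpha+n,\,x_{\alpha+1}+k]$, whose length is less than $k$
by~\eqref{eq:cycle}. Two disjoint members can be written as $[x,y]$ and
$[x',y']$ with $y<x'\le y'<x+N$. As they are not adjacent, $y'\le x+k$ or
$x'\ge y+n$. Then $[x,y']$ or $[x',y+N]$ has length at most $k$ and contains
both.
\end{proof}

Color $U$ red and its antipodal image blue. By Claim~\ref{clm:diameter},
points of different colors are at least $N/2-k=(n-k)/2$ apart. Around the
circle, ignoring uncolored points, we see $\kappa$ red runs alternating with
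$\kappa$ blue runs. The number $\kappa$ is odd: from a red point to its blue
antipode the color changes an odd number of times, and it changes equally
often on the other half of the circle. Let the red runs span arcs of lengths
$\lambda_1,\dots,\lambda_\kappa$. These are integers, and the blue runs have
the same lengths. Therefore
\[2\sum_i\lambda_i+\kappa(n-k)\le N.\]

If $\kappa=1$, then $\lambda_1<N/2$, so $\lambda_1$ is the distance between two
points of $U$. Then an arc of length at most $k$ contains $u_1,u_2,u_3$, which
is impossible. So $\kappa=3+2j$ with $j\ge0$, and the inequality becomes
\begin{equation}\label{eq:runs}
j(n-k)+\sum_i\lambda_i\le2k-n.
\end{equation}
In particular, $n\le2k$. Every member of $S$ lies in the span of one red run.
A span of length $\lambda$ contains $1+f(\lambda)$ vertices of $G_n^k$, where
$f(\lambda)=\lambda(\lambda+3)/2$. On the non-negative integers, $f$ is
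increasing and superadditive, and $f(j)\ge2j$. Hence
\begin{equation}\label{eq:count}
|S|\le3+2j+\sum_i f(\lambda_i)\le3+f\Big(j+\sum_i\lambda_i\Big)\le3+f(2k-n).
\end{equation}
The right side equals $2+(2k+2-n)(2k+1-n)/2$, which proves
Theorem~\ref{thm:large-n}.

\begin{example}[{\cite[Example~4.9]{Source}}]\label{exa:large-n}
Let $k<n\le2k$ and $\ell=2k+1-n$. Take all vertices contained in $[1,\ell]$,
together with $[k+1,k+1]$ and $[2k+1,2k+1]$. Any two lie in a common arc of
length $k$, so the set is independent. The three named arcs form an
alternating cycle, and the set has $2+\binom{\ell+1}{2}$ members.
\end{example}

\section{Independent, Non-Reversible Sets: The General Bound}\label{sec:small-n}

To prove Theorem~\ref{thm:small-n}, we keep track of the slack in the proof of
Theorem~\ref{thm:alpha}. Let $S$ be a non-empty independent set with
$|S|>\binom m2-d$. By Lemma~\ref{lem:flat}, it suffices to show that $S$ is
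flat.

Keep the notation $z,p,F_i,s_i,i',\kappa_i$ from that proof, and put $q=d-z$.
By~\eqref{eq:sum},
\begin{equation}\label{eq:slack}
0\le\frac{p(m+z)}{2}-|S|<d-\binom{z+1}{2}\le q.
\end{equation}
So $z<d$, and every $F_i$ is non-empty. Write $D_{ij}=D(s_i,s_{j'})$. From
$i\le s_i\le i+z$ we get $|s_i+s_{j'}-m|\le z+|i-j|$, and thus
\begin{equation}\label{eq:zones}
N-2D_{ij}\ge q+2-|i-j|.
\end{equation}

A \textit{lift} of $F_i$ is a set $X_i\subset\mathbb{R}$ consisting of one
representative of each center in $F_i$. By Lemma~\ref{lem:distance}, every
element of the difference set $X_{j'}-X_i$ lies in a translate of
$[-D_{ij},D_{ij}]$ by a multiple of $N$. We call these translates
\textit{zones}. The separation between consecutive zones is the left side
of~\eqref{eq:zones}. Put $\ell_i=\min X_i$ and $r_i=\max X_i$, and define the
integers
\[g(i,j)=D_{ij}-(r_{j'}-\ell_i).\]
If we find lifts for which every $g(i,j)$ is non-negative, then $S$ is flat.
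We treat $i=j$ first, then $|i-j|=1$, and then the remaining pairs.

\begin{claim}
There are lifts with $g(i,i)\ge0$ for all $i$.
\end{claim}

\begin{proof}
The first inequality of~\eqref{eq:pair} reads
$|F_i|+|F_{i'}|\le m+z-(\kappa_i-1)q$. Summing and using~\eqref{eq:slack}, we
get $\sum_i(\kappa_i-1)<2$. Now $\kappa_i=\kappa_{i'}\ge1$. If $i=i'$, the
half-turn exchanges the two colors, so $\kappa_i$ is odd, as in
Section~\ref{sec:large-n}. Hence every $\kappa_i$ equals $1$.

For each pair $\{i,i'\}$, we can therefore cut the circle open into a
half-open interval of length $N$ in which all red points precede all blue
points. Let $X_i$ be the set of red points. If $i\ne i'$, let $X_{i'}$ be the
set of blue points shifted by $-N/2$. Then
$X_{i'}-X_i\subset(-N/2,N/2)$. This also holds if $i=i'$, because
$\ell_i+N/2$ is blue. These differences thus measure distances on the circle,
and Lemma~\ref{lem:distance} gives $g(i,i)\ge0$ and $g(i',i')\ge0$.
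\end{proof}

Let $w_i=r_i-\ell_i+1-|X_i|$ count the terms of $\ell_i,\ell_i+1,\dots,r_i$
that are missing from $X_i$. Since $D_{ii}+1\le(m+z)/2$,
inequality~\eqref{eq:slack} gives
\begin{equation}\label{eq:budget}
\sum_i g(i,i)+\sum_i w_i=\sum_i(D_{ii}+1)-|S|<q.
\end{equation}
All terms on the left are non-negative. None of them changes if $X_i$ and
$X_{i'}$ are translated together by a multiple of $N$.

\begin{claim}
After suitable translations of this kind, $g(i,j)\ge0$ whenever $|i-j|=1$.
\end{claim}

\begin{proof}
Put $\mu_i=(\ell_i+r_i)/2$ and $\nu_i=\nu_{i'}=(\mu_i+\mu_{i'})/2$.
By~\eqref{eq:budget},
\[|\mu_i-\nu_i|=\tfrac14\,|g(i,i)-g(i',i')|<q/4.\]
Translate the pairs $X_i,X_{i'}$ for $i=2,\dots,\lceil p/2\rceil$ in turn so
that $|\nu_i-\nu_{i-1}|\le N/2$. By symmetry, this then holds for all
$2\le i\le p$.

Let $|i-j|=1$. By~\eqref{eq:zones}, the zones are at least $q+1$ apart.
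By~\eqref{eq:budget}, consecutive elements of any lift are at most $q$ apart.
So all of $X_{j'}-X_i$ lies in a single zone. This zone contains
$\mu_{j'}-\mu_i$, the average of the largest and smallest differences, and
$|\mu_{j'}-\mu_i|<(N+q)/2<N-D_{ij}$. The zone is therefore
$[-D_{ij},D_{ij}]$.
\end{proof}

\begin{claim}
With these lifts, $g(i,j)\ge0$ for all $i$ and $j$.
\end{claim}

\begin{proof}
Suppose that $g(i,j)=-\gamma\le-1$, with $t=|i-j|$ as small as possible. Then
$t\ge2$. The number $r_{j'}-\ell_i$ lies in a zone and exceeds $D_{ij}$, so it
is at least $N-D_{ij}$. By~\eqref{eq:zones}, $\gamma\ge q+2-t$.

Let $h$ be strictly between $i$ and $j$. The sums $s_i+s_{h'}$ and
$s_h+s_{j'}$ lie between $s_i+s_{j'}$ and $s_h+s_{h'}$, and the two pairs of
sums have the same total. Since $D$ is a convex function of the sum of its
arguments, $D_{ij}+D_{hh}\ge D_{ih}+D_{hj}$. By the minimality of $t$,
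\[g(i,j)+g(h,h)\ge g(i,h)+g(h,j)\ge0.\]
Thus $g(h,h)\ge\gamma$ for $t-1$ values of $h$. These terms contribute at least
$(t-1)\gamma\ge\gamma+t-2\ge q$ to the left side of~\eqref{eq:budget}, a
contradiction.
\end{proof}

So $S$ is flat, and Theorem~\ref{thm:small-n} follows. The last step, counting
losses between a closest offending pair, is similar in spirit
to~\cite[Lemma~6.6]{Source}.

\begin{example}[{\cite[Example~4.10]{Source}}]\label{exa:small-n}
Let $n\le k$. Take all vertices contained in $[1,k+2-n]$ or in $[2,k+1]$,
together with $[k+2,k+2]$. Any two lie in a common arc of length $k$, so the
set is independent. It contains the alternating cycle formed by $[1,1]$,
$[2,k+1]$ and $[k+2,k+2]$, and it has
$\binom{k+1}{2}+(k+2-n)+1=\binom m2+2-n$ members.
\end{example}

\section{Closing Remarks}\label{sec:close}

Two further conclusions of~\cite{Source} follow at once. By
Theorems~\ref{thm:rev} and~\ref{thm:small-n}, the independent sets of maximum
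size are exactly the canonical sets. By Theorem~\ref{thm:large-n} and
Examples~\ref{exa:large-n} and~\ref{exa:small-n}, independent, non-reversible
sets exist exactly when $n\le2k$.

The final section of~\cite{Source} asks for a proof of
Theorem~\ref{thm:large-n} that avoids classifying the maximal independent,
non-reversible sets. Section~\ref{sec:large-n} supplies one. We have not
reproved the classification itself, but the extremal sets can be read off.
Equality in~\eqref{eq:count} requires that $j\le1$, that at most one of
$j,\lambda_1,\dots,\lambda_\kappa$ be non-zero, and that their sum be $2k-n$.
Then~\eqref{eq:runs} is tight, so all gaps between red and blue runs equal
$(n-k)/2$. For $j=0$ this gives Example~\ref{exa:large-n}, up to rotation
and~$\phi$. For $j=1$ it forces $(n,k)=(3,2)$, with $S$ consisting of the five
arcs of size~$1$. So the uniqueness asserted in~\cite{Source} holds with this
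single exception.

\end{document}
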